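# Ratchet Drift as a Transient in a Self-Heating Memristor: Global Dynamics of the Electrothermal Pickett Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Arrhenius-Thermal Filamentary Model (ATFM) couples Pickett's tunneling-gap kinetics to Joule heating. Simulations have indicated a critical drive, near 0.68 V, that separates a non-returning ratchet drift from a bounded oscillation. We prove that the long-time dynamics has no such threshold. For the full two-state model at its published parameters, every sinusoidal amplitude up to 0.69 V and every frequency from 1 Hz to 10 kHz, all trajectories converge to a single period-1 orbit. This orbit depends analytically on the amplitude, and its Floquet exponent is bounded above and below by constant multiples of its gap excursion. The ratchet is therefore a transient, and we determine its destination and relaxation rate at weak drive. We also prove that uniqueness does fail at a slightly larger amplitude: at 0.73 V and high frequency, two periodic responses coexist.

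**Keywords:** TiO₂ memristor; electrothermal dynamics; fading memory; Floquet multipliers; bistability.

## 1. Introduction

Pickett's model describes resistive switching in titanium dioxide through the width of a tunneling gap [1, 2]. Koudafokê, Günther, Cerdeira and Monwanou added a heat balance and an Arrhenius factor to obtain ATFM [3]. Their main dynamical finding is a transition near $V_0=0.68$ V at 1 Hz. Above it, their simulations settle on a stable period-1 orbit. Below it, the gap drifts throughout the observation window and no orbit is identified. From the computed multipliers they infer that the onset is not a local bifurcation. This leaves open where the drift ends, whether the attractor is unique, and whether an orbit is created at the onset.

Convergence to a response independent of the initial state is known as fading memory. It has been studied in oxide memristors by simulation and experiment [4, 5]. Pershin and Slipko derived conditions for attractors of the time-averaged, one-state dynamics under narrow pulses [6] and found bistability in a TaO model [7]. Ascoli et al. used averaging to design multistable responses [8]. For an electrothermal drift model under current drive, Koudafokê et al. proved that the quasi-statically reduced stroboscopic map is increasing, and found uniqueness numerically [9]. None of these results covers ATFM, which has two states and need not change little during a cycle.

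We settle these questions throughout the ratchet regime and across the reported onset, without averaging and without eliminating the temperature. The proof combines two established tools, contraction metrics [10, 11] and invariant cones [12], with a reflection argument and explicit estimates of the tunneling current. No simulation is used. The tabulated numbers are values of closed-form expressions and can be checked with a calculator.

Section 2 fixes the model and Sec. 3 collects its static properties. Section 4 proves the main theorem, and Sec. 5 treats weak and strong drive. Sections 6–8 contain the comparison with earlier work, the limitations and the conclusion.

## 2. Mathematical Formulation and Parameters

The units are nm, s, V, µA and K. The drive is $V=V_0\sin 2\pi ft$. We write $u=|V|$, $v$ for the magnitude of the gap voltage, and $i$ for the magnitude of the current.

### 2.1 Electrical transport

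Let $a=0.1261$, $m=0.11477$, $c=10.246$ and $C=61700$. For a gap $w$, the tunneling relation of [3] is $i=J(v,w)$, where

$$d=\frac{0.9183}{2.85+0.3992/w-2v},\qquad x=w-d,\qquad \delta=d-a,$$

$$\phi=0.95-v\,\frac{x+2a}{2w}-\frac mx\Big[\ln\Big(1+\frac xa\Big)+\ln\Big(1+\frac x\delta\Big)\Big],$$

$$J=\frac{C}{x^2}\Big[\phi e^{-s_0}-(\phi+v)e^{-s_1}\Big],\qquad s_0=cx\sqrt\phi,\quad s_1=cx\sqrt{\phi+v}. \tag{1}$$

The port equation $u=v+R_si$, with $R_s=2.15\times10^{-4}$, defines $v(u,w)$ and $i(u,w)$. The large-voltage correction used in [3] acts only for $v>0.81$ and is never reached here.

### 2.2 Electrothermal gap dynamics

With $y=T-T_{\rm amb}$, $\tau=R_{\rm th}C_{\rm th}$ and $Q(u,w)=R_{\rm th}vi$, the model is

$$\dot w=\begin{cases}\ \ \,\Gamma(y)F_{\rm off},&V>0,\\ -\Gamma(y)F_{\rm on},&V<0,\end{cases}\qquad \tau\dot y=Q-y. \tag{2}$$

Here $\Gamma=\exp[(E_a/k_B)(1/T_0-1/T)]$ and

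$$F_{\rm off}=f_{\rm off}\sinh\frac{i}{i_{\rm off}}\;e^{-E_{\rm off}-w/w_c},\qquad E_{\rm off}=e^{(w-1.2)/w_c-i/b},$$

$$F_{\rm on}=f_{\rm on}\sinh\frac{i}{i_{\rm on}}\;e^{-E_{\rm on}-w/w_c},\qquad E_{\rm on}=e^{(1.8-w)/w_c-i/b}.$$

The constants are $f_{\rm off}=3500$, $f_{\rm on}=40000$, $i_{\rm off}=115$, $i_{\rm on}=8.9$, $b=500$ and $w_c=0.107$. The gap is confined to $[1,2]$ by stopping it whenever (2) would push it outside. We call the half-cycles with $V>0$ and $V<0$ the OFF and ON legs.

### 2.3 Parameter range

We take $T_{\rm amb}=T_0=293$ and assume

$$0<V_0\le0.69,\quad 0\le E_a\le0.7\ \text{eV},\quad 0\le R_{\rm th}\le2.5\ \text{K/µW},$$
$$0<\tau\le2\times10^{-10},\quad f\ge1,\quad f\tau\le2\times10^{-6}. \tag{H}$$

This includes the device of [3] for $1\le f\le10^4$, all its enlarged active areas, and the isothermal Pickett model. For $y\ge0$, the logarithmic derivative $\gamma=\Gamma'/\Gamma=E_a/(k_BT^2)$ satisfies

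$$\gamma\le0.0947,\qquad \gamma y\le\frac{E_a}{4k_BT_{\rm amb}}\le6.932. \tag{3}$$

## 3. Mathematical Properties of the Port and the Switching Rates

### 3.1 Monotonicity and current bounds

Let $\mathcal D$ be the union of the rectangles $[0,0.49]\times[1,2]$, $[0,0.56]\times[1.05,2]$ and $[0,0.73]\times[1.175,2]$ in the $(v,w)$ plane. Lemmas 1 and 2 are proved in Appendix A.

**Lemma 1.** *On $\mathcal D$, $J$ is analytic, $J_v>0$, $J_w\le0$ and $0\le R_sJ\le v$. Every operating point with $u\le0.69$ lies in $\mathcal D$.*

Differentiating the port equation gives, for $u\le0.69$,

$$j:=-i_w=\frac{-J_w}{1+R_sJ_v}\ge0,\qquad q:=-Q_w=R_{\rm th}(v-R_si)j\ge0,$$
$$0\le Q_u\le R_{\rm th}v/R_s\le8030. \tag{4}$$

Monotonicity also reduces any current bound to one evaluation of (1). Indeed, $i(u,w)\le\bar i$ exactly when $J(u-R_s\bar i,w)\le\bar i$.

Each entry of Tables 1 and 2 satisfies

$$(0.69-v_k)/R_s\le J(v_k,w_k)\le\bar i_k. \tag{5}$$

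Hence, for $u\le0.69$, we have $v\le v_k$ when $w\le w_k$. When $w\ge w_k$, we have $i\le\bar i_k$ and $vi\le v_k\bar i_k$. Cell $k$ means the interval $[w_k,w_{k+1}]$.

**Table 1.** Narrow gaps. The last cell ends at 1.34, and $\rho_k$ is rounded up.

| $w_k$ | $v_k$ | $\bar i_k$ | $\rho_k$ | $w_k$ | $v_k$ | $\bar i_k$ | $\rho_k$ |
|---|---|---|---|---|---|---|---|
| 1.000 | 0.427 | 1225 | −2.9 | 1.140 | 0.536 | 722 | −3.6 |
| 1.015 | 0.440 | 1169 | −1.5 | 1.175 | 0.559 | 617 | −2.1 |
| 1.033 | 0.455 | 1100 | −1.5 | 1.215 | 0.582 | 508 | −3.2 |
| 1.054 | 0.472 | 1020 | −1.4 | 1.255 | 0.603 | 414 | −2.5 |
| 1.079 | 0.492 | 930 | −1.2 | 1.295 | 0.620 | 332 | −2.9 |
| 1.108 | 0.514 | 829 | −2.3 | 1.330 | 0.633 | 270 | −10 |

**Table 2.** The strip $1.33\le w\le1.56$. Here $H_k$ is rounded up and $M_k$ down.

| $w_k$ | $v_k$ | $\bar i_k$ | $\bar j_k$ | $H_k$ | $M_k$ |
|---|---|---|---|---|---|
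| 1.330 | 0.633 | 270 | 1790 | 47.1 | 19 |
| 1.340 | 0.636 | 254 | 1710 | 47.9 | 21 |
| 1.350 | 0.639 | 239 | 1645 | 48.9 | 12 |
| 1.365 | 0.644 | 218 | 1530 | 49.9 | 16 |
| 1.380 | 0.648 | 198 | 1420 | 56.3 | 15 |
| 1.395 | 0.652 | 180 | 1315 | 62.0 | 15 |
| 1.410 | 0.656 | 164 | 1220 | 67.8 | 10 |
| 1.430 | 0.660 | 143 | 1100 | 74.6 | 10 |
| 1.460 | 0.666 | 117 | 965 | 84.4 | 24 |
| 1.560 | 0.680 | 58 | | | |

**Lemma 2.** *For $u\le0.69$ and $w$ in cell $k$ of Table 2, $j\le\hat\kappa\, i$, where $\hat\kappa=\min\{12.5,\ \bar j_k/i\}$.*

### 3.2 Balance of the two branches

Put $D(w)=e^{(1.8-w)/w_c}-e^{(w-1.2)/w_c}$. Then

$$\ln\frac{F_{\rm on}}{F_{\rm off}}=\ln\frac{f_{\rm on}}{f_{\rm off}}+\ln\frac{\sinh(i/i_{\rm on})}{\sinh(i/i_{\rm off})}-e^{-i/b}D(w). \tag{6}$$

For $w\le1.5$, the right side increases with both $i$ and $w$. On cell $k$ of Table 1 it is therefore at most

$$\rho_k=2.45+0.1037\,\bar i_k-e^{-\bar i_k/b}D(w_{k+1}).$$

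For $w\ge1.55$ we have $i\le117$ and $-D\ge15.99$, while the first two terms of (6) sum to at least $4.99$. Thus

$$F_{\rm on}\le e^{-1}F_{\rm off}\quad(w\le1.34),\qquad F_{\rm on}\ge e^{17.6}F_{\rm off}\quad(w\ge1.55). \tag{7}$$

### 3.3 Contraction margin

At fixed $u$, define

$$\alpha=-\partial_w\ln F_{\rm off}=\frac1{w_c}+E_{\rm off}\Big(\frac1{w_c}+\frac jb\Big)+\frac j{i_{\rm off}}\coth\frac i{i_{\rm off}},$$

$$\beta=\partial_w\ln F_{\rm on}=-\frac1{w_c}+E_{\rm on}\Big(\frac1{w_c}-\frac jb\Big)-\frac j{i_{\rm on}}\coth\frac i{i_{\rm on}}.$$

Since $t\coth t\le\sqrt{1+t^2}$, Lemma 2 gives on the strip

$$\alpha\le30+13E_{\rm off},\qquad \beta\le\frac{E_{\rm on}}{w_c},\qquad \frac j{i_{\rm on}}\coth\frac i{i_{\rm on}}\le\frac{\bar j_k}{i_{\rm on}}+0.8. \tag{8}$$

The ON leg can separate nearby trajectories, especially when it heats the device. The next lemma shows that the OFF leg compensates for this at every gap. The term $7.1\hat\kappa+1$ will bound the thermal feedback.

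**Lemma 3.** *There is a piecewise continuous function $\underline\alpha(w)$ on the strip such that, for all $u\le0.69$,*

$$\alpha\ge\underline\alpha(w),\qquad \beta-(7.1\hat\kappa+1)\ge8-\underline\alpha(w).$$

*Moreover, $\beta>0$ for $1.33\le w\le1.34$.*

*Proof.* On cell $k$ put

$$\Lambda(w)=\Big(\frac1{w_c}-\frac{\bar j_k}b\Big)e^{(1.8-w)/w_c-\bar i_k/b},\qquad \Omega(w)=\frac1{w_c}e^{(w-1.2)/w_c-\bar i_k/b}.$$

Take $\underline\alpha=1/w_c+\Omega$, so the first inequality is immediate. By (8) and $e^t\ge1+t$,

$$\beta\ge\Lambda(w)+\Lambda(w_{k+1})\frac{\bar i_k-i}b-\frac1{w_c}-\frac{\bar j_k}{i_{\rm on}}-0.8.$$

On the first cell this is positive, because $\Lambda(1.34)>247$.

The function $i\mapsto\Lambda(w_{k+1})(\bar i_k-i)/b-7.1\hat\kappa$ decreases up to $i=\bar j_k/12.5$ and is concave afterwards. It is therefore at least $-H_k$, where

$$H_k=\max\Big\{7.1\,\frac{\bar j_k}{\bar i_k},\ \ 88.75-\frac{\Lambda(w_{k+1})}b\Big(\bar i_k-\frac{\bar j_k}{12.5}\Big)\Big\}.$$

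It follows that $\underline\alpha+\beta-7.1\hat\kappa-1\ge M_k-1.8$, where

$$M_k=\min_{\text{cell }k}(\Lambda+\Omega)-\bar j_k/i_{\rm on}-H_k.$$

In the first eight cells $\Lambda>\Omega$, so the minimum is at $w_{k+1}$. In the last cell it equals the constant $2\sqrt{\Lambda\Omega}$. Table 2 gives $M_k\ge10$. ∎

## 4. Global Dynamics

**Theorem 1.** *Assume (H).*

1. *System (2) has exactly one periodic orbit. It has period $1/f$, lies in $1.33\le w\le1.56$, and has excursion $\Delta w=\max w-\min w>0$.*
2. *Every solution with $1\le w(0)\le2$ and $T(0)\ge T_{\rm amb}$ converges to this orbit exponentially.*
3. *Its Floquet multipliers are real and satisfy*
$$8\,\Delta w\le-\ln\mu_1\le1000\,\Delta w,\qquad 0<\mu_2\le e^{21-1/(f\tau)}. \tag{9}$$
4. *The orbit, $\Delta w$, $\mu_1$ and $\mu_2$ are real-analytic in $V_0$ on $(0,0.69]$.*

In particular, no local or global bifurcation occurs in this range. The proof occupies Secs. 4.1–4.4. We denote by $\Pi$ the stroboscopic map taken at the start of the OFF leg.

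### 4.1 Direction of the thermal lag

By (4) and (H), $\tau|Q_u\dot u|\le0.07$. Also $Q\le8030u$, and $u(t)\le2\pi fV_0|t-t_0|$ if $t_0$ is a zero crossing. The heat equation then gives

$$y(t_0)\le y(0)e^{-t_0/\tau}+0.07.$$

So $y\le0.1$ at all sufficiently late zero crossings, and this property persists once it holds. We assume it from now on.

The lag $\chi=y-Q$ obeys

$$\tau\dot\chi=-\chi-\tau Q_u\dot u+\tau q\dot w. \tag{10}$$

Each leg starts with $\chi\in[0,0.1]$, and the last term has the sign of $\dot w$. Consequently

$$y\ge Q-0.07\ \text{ on OFF legs},\qquad y\le Q+0.1\ \text{ on ON legs}, \tag{11}$$

however fast the gap moves. While $w\ge1.33$, Table 2 gives $Q\le427.3$. Temperatures $y\le428$ correspond to $\Gamma\le e^{16.46}$.

### 4.2 An absorbing rectangle

We show that $\mathcal K=[1.33,1.55]\times[0,0.1]$ is mapped into itself by $\Pi$ and is entered by every trajectory.

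Consider one cycle $0\le t\le1/f$, and let $w_+=w(1/2f)$. Reflect the ON leg by setting $\tilde w(t)=w(1/f-t)$ for $0\le t\le1/2f$. Both $w$ and $\tilde w$ are nondecreasing, and they see the same input $u(t)$. Their difference $Z=\tilde w-w$ vanishes at $t=1/2f$, and $Z(0)$ is the net change of the gap over the cycle.

**Narrow gaps widen.** Suppose $w_+\le1.34$, and put $G(t,w)=\Gamma(Q)F_{\rm off}$. By (3), (7) and (11),

$$\dot w\ge0.99\,G(t,w),\qquad \dot{\tilde w}\le0.4\,G(t,\tilde w).$$

Since $G$ is Lipschitz in $w$, we get $\dot Z\le\sigma(t)Z-0.59\,G(t,w)$ with $\sigma$ uniformly bounded. Also $G\ge F_{\rm off}(u,1.34)$. Integrating backward from $t=1/2f$ gives $Z(0)\ge c_1$, where $c_1>0$ does not depend on the state.

**An ON leg cannot cross $[1.33,1.34]$.** On this interval $\beta>0$, so the speed is at most $e^{16.46}F_{\rm on}(u,1.34)$. Equation (1) gives the following bounds.

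| Input | $i(u,1.34)$ at most | Speed at most |
|---|---|---|
| $u\le0.69$ | 254 | 0.15 |
| $u\le0.68$ | 244 | 0.02 |
| $u\le0.65$ | 216 | $10^{-4}$ |

Since $f\ge1$, a leg spends at most 0.055 s above $u=0.68$ and at most 0.11 s above $u=0.65$. The distance covered inside the interval is thus at most

$$0.15(0.055)+0.02(0.055)+10^{-4}(0.5)<0.01.$$

Together, these two facts show that $w\ge1.33$ from some cycle on, and that this inequality is preserved.

**Wide gaps narrow.** We now have $1\le\Gamma\le e^{16.46}$. Let $t_1$ be the first time of an OFF leg at which $w\ge1.55$. After $t_1$, (7) gives $\dot w\le F_{\rm on}(u,w)/3$, while $\dot{\tilde w}\ge F_{\rm on}(u,\tilde w)$. Hence $\dot Z\ge\sigma(t)Z+\frac23F_{\rm on}(u,w)$, again with $\sigma$ bounded.

It follows that $Z(t_1)\le0$, and that $Z(0)\le-c_2<0$ uniformly if $t_1=0$. Therefore

$$w(1/f)\le\max\{1.55,\ w(0)-c_2\}.$$

This is also true if the OFF leg never reaches 1.55, and the claim about $\mathcal K$ follows. Finally, the OFF speed is below $10^{-4}$ for $w\ge1.55$. Trajectories from $\mathcal K$ therefore stay in the strip of Table 2.

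### 4.3 An invariant cone

**Speeds.** Along trajectories from $\mathcal K$ we have $q\le3050$. On OFF legs, $i\le270$ and $E_{\rm off}\ge1.96$. Since $Ee^{-E}$ decreases for $E\ge1$,

$$\dot w\le1.5\times10^5,\qquad \dot wE_{\rm off}\le3\times10^5.$$

On ON legs, in cell $k$,

$$F_{\rm on}\le2\times10^4\exp\Big[\frac{\bar i_k}{i_{\rm on}}-e^{(1.8-w_{k+1})/w_c-\bar i_k/b}-\frac{w_k}{w_c}\Big].$$

In the first eight cells this gives $|\dot w|\le7\times10^4$, and there $E_{\rm on}\le81$. In the last cell (11) gives $y\le195$, so $|\dot w|\le5\times10^5$, and there $E_{\rm on}\le24$.

Consequently $\tau|\dot Q|\le0.375$, and (10) gives $|y-Q|\le0.4$.

**Slopes.** Let $(\xi,\eta)$ be a tangent vector in the $(w,y)$ plane with $\xi>0$, and put $z=-\eta/\xi$. The variational equations of (2) are

$$\frac{\dot\xi}{\xi}=\begin{cases}-|\dot w|(\alpha+\gamma z)&\text{OFF},\\ -|\dot w|(\beta-\gamma z)&\text{ON},\end{cases}\qquad \tau\dot z=q-z-\tau z\,\frac{\dot\xi}{\xi}. \tag{12}$$

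For $0\le z\le3200$, the speed bounds and (8) give $-\tau\dot\xi/\xi\le0.023$ on both legs. Thus $\tau\dot z\le q-0.977z$. At $z=0$ we have $\tau\dot z=q\ge0$. The interval $[0,3200]$ is therefore invariant, and $\xi$ stays positive.

To sharpen this, use $\hat\kappa$ from Lemma 2 on ON legs and replace it by 12.5 on OFF legs. Then $q\le\hat q:=\hat\kappa Q$.

The function $\hat q$ is either $12.5Q$ or $R_{\rm th}v\bar j_k$. Because $|\dot v|\le|\dot u|+R_sj|\dot w|$, both expressions change at a rate of at most $4.7/\tau$. The jumps of $\hat q$ are upward, since $\bar j_k$ increases as the gap narrows. Hence $\zeta=z-\hat q/0.977$ jumps only downward, and between jumps

$$\tau\dot\zeta\le-0.977\,\zeta+4.7/0.977.$$

So the inequality $\zeta\le5$ is preserved.

At zero crossings $\hat q=0$. Thus $D\Pi$ maps the cone $\{\xi>0,\ 0\le z\le5\}$ into itself. Along the evolution of any vector in this cone, (3) and $Q\le y+0.4$ give

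$$0\le\gamma z\le\frac{\hat\kappa\,\gamma\,(y+0.4)}{0.977}+5\gamma\le7.1\hat\kappa+1. \tag{13}$$

### 4.4 Contraction and Floquet multipliers

Define $W(w)=\int_{1.33}^w(\underline\alpha-4)\,dw$. Lemma 3, (12) and (13) give, on both legs,

$$\frac{d}{dt}\big[\ln\xi+W(w)\big]\le-4|\dot w|. \tag{14}$$

The distance traveled per cycle has a positive lower bound on $\mathcal K$, because the OFF speed is at least $F_{\rm off}(u,1.56)$. Every vector of the cone therefore decays exponentially under $D\Pi^n$, uniformly on $\mathcal K$.

The cone contains the basis $(1,0),(1,-5)$, so $\|D\Pi^n\|$ also decays exponentially. Since $\mathcal K$ is convex and invariant, all sufficiently high powers of $\Pi$ are contractions of $\mathcal K$. Hence $\Pi$ has a unique fixed point there, which attracts $\mathcal K$ exponentially. With Sec. 4.2, this proves parts 1 and 2.

At the fixed point, $D\Pi$ induces a continuous map of the slope interval $[0,5]$ into itself. It thus has an eigenvector in the cone, with eigenvalue $\mu_1>0$. Each leg traverses the range of the orbit once, so (12) gives

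$$-\ln\mu_1=\int_{\min w}^{\max w}\big[(\alpha+\gamma z)_{\rm OFF}+(\beta-\gamma z)_{\rm ON}\big]\,dw. \tag{15}$$

The integrand is at least 8 by Lemma 3 and (13). By (8) and (13) it is at most

$$120+13e^{(w-1.2)/w_c}+w_c^{-1}e^{(1.8-w)/w_c},$$

which is below 1000 on the strip.

Liouville's formula for $\mu_1\mu_2$ gives

$$\mu_2=\exp\Big[\oint\gamma z\,dw-\frac1{f\tau}\Big].$$

The integral is at most $90\times0.23<21$, which proves part 3.

On each leg the vector field is analytic in $(t,w,y,V_0)$, and the switching times do not depend on $V_0$. So $\Pi$ is analytic. Its multipliers are distinct and less than one, and the implicit function theorem gives part 4. ∎

## 5. Weak Drive and the Loss of Uniqueness

### 5.1 Where the ratchet ends

**Proposition 2.** *Assume (H), and let $V_0\to0$ with the other parameters fixed. The gap on the attracting orbit tends to*

$$w_*=1.5-w_c\operatorname{arsinh}\Big[\tfrac12e^{-0.3/w_c}\ln\frac{f_{\rm on}i_{\rm off}}{f_{\rm off}i_{\rm on}}\Big]\approx1.484\ \text{nm}.$$

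*Moreover, $\Delta w\sim K_1V_0/f$ and $-\ln\mu_1\sim K_2\Delta w$, where $K_1\approx1.4\times10^{-10}$ and $K_2\approx312$.*

*Proof.* On the orbit, $\Delta w=O(V_0)$ and $y=O(V_0^2)$. Also $i=G_0(w)u+O(V_0^2)$, where $G_0=1/(R_s+1/J_v(0,w))$. The displacement on either leg is therefore

$$\frac{V_0G_0}{\pi f}\,\frac{f_\bullet}{i_\bullet}\,e^{-E_\bullet-w/w_c}+O(V_0^2),\qquad\bullet\in\{\text{off},\text{on}\},$$

with $E_\bullet$ evaluated at $i=0$.

The two displacements are equal. In the limit this forces $D(w)=\ln(f_{\rm on}i_{\rm off}/f_{\rm off}i_{\rm on})$, whose only solution is $w_*$. There $E_{\rm off}\approx14.20$, $E_{\rm on}\approx19.19$ and $G_0\approx22.1$, which gives $K_1$.

In (15), $z\to0$ and the two $\coth$ terms cancel in the limit. This leaves $K_2=(E_{\rm off}+E_{\rm on})/w_c$. ∎

At weak drive, the relaxation time $1/|\ln\mu_1|$ is thus about $2\times10^7f/V_0$ cycles. A run of a few periods from a narrow gap shows only the staircase of Sec. 4.2.

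### 5.2 Coexisting responses at 0.73 V

**Theorem 3.** *Let $V_0=0.73$, and fix any $E_a\ge0$, $R_{\rm th}\ge0$ and $\tau>0$. For all sufficiently large $f$, $\Pi$ has two disjoint trapping rectangles, each containing a period-1 orbit. In one, the gap eventually hits $w=1$ in every cycle. In the other, it stays in $[1.2,1.5]$ at all stroboscopic times.*

*Proof.* For $w$ near 1 and for $w\ge1.175$, the operating points lie in $\mathcal D$. The interval $[0,y^*]$, with $y^*=R_{\rm th}V_0^2/R_s$, is invariant for $y$. Over one period both states change by $O(1/f)$. Hence, uniformly for $w(0)$ near 1 or in $[1.2,1.5]$,

$$w(1/f)=\max\Big\{1,\ w(0)+\frac{\Gamma(y(0))}{f}\,\Phi(w(0))+O(f^{-2})\Big\},$$

$$\Phi(w)=\int_0^{1/2}(F_{\rm off}-F_{\rm on})(V_0\sin2\pi t,\,w)\,dt.$$

We determine the sign of $\Phi$ at three gaps.

- At $w=1$, (1) gives $i(0.725,1)\ge1300$ and $i(0.73,1)\le1350$. Then $F_{\rm on}\ge e^{15.4}$ on a $t$-interval of length 0.037, while $F_{\rm off}\le e^{9.9}$ throughout. So $\Phi<0$ on some interval $[1,1+\epsilon]$.
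- At $w=1.2$, (1) gives $i\le630$. The right side of (6) is then below $-9$, so $\Phi(1.2)>0$.
- At $w=1.5$, $D=0$ and (6) is positive, so $\Phi(1.5)<0$.

For large $f$, the continuous map $\Pi$ therefore sends both $[1,1+\epsilon]\times[0,y^*]$ and $[1.2,1.5]\times[0,y^*]$ into themselves. Brouwer's theorem gives a fixed point in each. In the first rectangle, the stroboscopic gap falls by a fixed amount per cycle until it equals 1, and it then stays there. ∎

When $E_a=0$ the gap does not depend on the temperature, so $\tau$ can be chosen to satisfy (H) at any frequency. The bound 0.69 V in the uniqueness statement of Theorem 1 therefore cannot be raised to 0.73 V. It is optimal to within 6%.

## 6. Comparison with Earlier Results

| Question | Simulations of [3] | Proved here |
|---|---|---|
| Below 0.68 V | Non-returning drift, no orbit identified | One globally attracting orbit at every amplitude |
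| Across 0.68 V | Multipliers suggest no local bifurcation | Analytic branch, no bifurcation of any kind |
| Contraction | Strengthens as the oscillation grows | Two-sided law (9), exact weak-drive limit |
| Multistability | Not reported | Present at 0.73 V and high frequency |

Inequality (9) explains why the oscillation and its rapid settling appear together in [3]. The number of cycles needed to settle is comparable to $1/\Delta w$, so an orbit with a tiny excursion is necessarily approached slowly.

For narrow isothermal pulses, the condition $\alpha+\beta>0$ at a balance point is the stability condition of Pershin and Slipko [6]. Lemma 3 and Sec. 4.3 extend it to finite excursions with a dynamic temperature, and Sec. 4.2 makes the conclusion global. Theorem 3 is a counterpart, for the Pickett model, of the TaO bistability in [7].

## 7. Limitations and Perspectives

1. **Parameter range.** We do not prove uniqueness above 0.69 V, below 1 Hz, or at other ambient temperatures. Theorem 3 does not assert bistability at 1 Hz. The constants 8 and 1000 in (9) are not sharp.
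2. **Boundary rule.** One of the two responses in Theorem 3 depends on the hard limit at $w=1$. The orbit of Theorem 1 touches neither limit.
3. **The reported 0.8 V waveform.** Our results concern the equations as printed in [3], and we could not reconcile them with this waveform. Its peak current and power, 602 µA and 403 µW, give $v\approx0.67$ and $w\approx1.25$. At that state and the reported 1301 K, both rates in (2) exceed $10^9$ nm/s. A current maximum in a 1 Hz cycle instead requires $|\dot w|=|\dot u|J_v/|J_w|$, a few nm/s. No simulated value from [3] enters our proofs.

A natural next step is to locate the boundary of the bistable region in the $(V_0,f)$ plane.

## 8. Conclusion

Up to 0.69 V and under (H), the ratchet and the bounded oscillation of ATFM belong to one dynamical regime. Every trajectory approaches the same analytic branch of period-1 orbits, at a rate comparable to the gap excursion. The onset near 0.68 V is a smooth crossover along this branch. A true loss of uniqueness occurs by 0.73 V at high frequency, through locking at the narrowest gap.

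## Appendix A. Estimates of the Tunneling Current

Regard $J$ as a function of $(x,\phi,v)$. Put $s=cx\sqrt{\phi+\sigma}$ and $g(s)=(s/2-1)e^{-s}$. Then

$$J=\frac C{x^2}\int_0^vg(s)\,d\sigma,$$

$$N_1:=-\partial_xJ=\frac C{2x^3}\int_0^v(s^2-s-4)e^{-s}d\sigma=\frac C{x^3}\big[(2+s_0)\phi e^{-s_0}-(2+s_1)(\phi+v)e^{-s_1}\big],$$

$$N_2:=-\partial_\phi J=\frac{Cc^2}4\int_0^v\frac{s-3}{s}e^{-s}d\sigma=\frac C{x^2}\big[g(s_0)-g(s_1)\big].$$

In the variables $(v,w)$ we have $d_v=2d^2/0.9183$, $d_w=0.1996\,d_v/w^2$ and $x_w=1-d_w$. Therefore

$$-J_w=N_1x_w+N_2\phi_w,\qquad J_v=N_1d_v-N_2\phi_v+Cg(s_1)/x^2. \tag{A1}$$

With $\lambda(t)=\ln(1+t)-t/(1+t)$, define

$$A_1=\frac m{x^2}\Big[\lambda\Big(\frac xa\Big)+\lambda\Big(\frac x\delta\Big)\Big]=m\int_0^1\Big[\frac t{(a+tx)^2}+\frac t{(\delta+tx)^2}\Big]dt,\qquad A_2=\frac m{\delta(w-a)}.$$

The derivatives of the barrier height are

$$\phi_w=A_1x_w+A_2d_w+\frac{v\,(wd_w-d+2a)}{2w^2},\qquad \phi_v=-\frac{x+2a}{2w}+d_v\Big(\frac v{2w}-A_1+A_2\Big).$$

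**Proof of Lemma 1.** On $\mathcal D$,

$$0.282\le d\le0.578,\quad 0.595\le x\le0.86w,\quad x_w\ge0.854,\quad d_v\le0.728,\quad d^2/\delta\le0.74.$$

Hence $A_1\ge m[\lambda(4.71)+\lambda(1.31)]/x^2\ge0.184/w^2$. It follows that

$$w^2\phi_w\ge0.157-0.119>0,\qquad 2w\phi_v\le-0.847+0.728(0.73-0.184)+0.424<0.$$

Thus $x$, $\phi$ and $s_0$ increase with $w$ and decrease with $v$. Evaluating at the corners $(0.49,1)$, $(0.56,1.05)$ and $(0.73,1.175)$ gives $\phi\ge0.179$ and $s_0\ge2.6$. So $g>0$ and $N_1\ge0$.

If $s_0\ge3$, then $N_2\ge0$ from its integral. If $s_0<3$, then $v>0.2$, because $s_0(0.2,1)>3$. In that case $s_1\ge3.74$, and $g(s_1)\le g(3.74)<g(2.6)\le g(s_0)$. So again $N_2\ge0$.

The signs of $J_v$ and $J_w$ now follow from (A1). Next,

$$R_sJ/v\le R_sC\,g(3)/0.595^2<1.$$

Finally, (5) at $w_k=1.054$ and $w_k=1.175$ places the root of the port equation in $\mathcal D$ for $w\le1.175$. For larger $w$ it suffices that $v\le u$. ∎

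**Proof of Lemma 2.** By (5), we may work on $[0,0.68]\times[1.33,1.56]$. Corner values give

$$0.291\le d\le0.526,\quad 0.817\le x\le1.265,\quad \phi\le0.539,\quad s_0\ge4.$$

They also give $d_v\le0.603$, $x_w\ge0.93$, $d^2/\delta\le0.692$, $A_1\ge0.154$ and $x^2A_1\le0.32$.

The integral for $A_1$ decreases with $w$ at fixed $v$, and it is convex in $x$ at fixed $w$. Its maximum is therefore at $w=1.33$, with $v=0$ or $v=0.68$. This gives $A_1\le0.276$.

Since $wd_w\le d-2a$ and $A_2d_w\le0.0163$, we obtain

$$\phi_w\le(A_1+0.018)\,x_w\le0.3\,x_w.$$

Similarly,

$$-\phi_v-0.3d_v=\frac12-\frac{d-2a+vd_v}{2w}-d_vA_2-d_v(0.3-A_1)\ge0.5-0.258-0.144-0.089>0.$$

*The bound $j\le12.5\,i$.* The closed form of $N_1$ gives $N_1\le(2+s_0)J/x$. Comparing integrands, with $(s-3)/(s(s-2))\le0.134$, gives $N_2\le7.04x^2J$. Hence

$$\frac ji\le\frac{-J_w}J\le\frac2x+c\sqrt\phi+7.04\,x^2(A_1+0.018)<12.5.$$

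*The bound $j\le\bar j_k$.* Put $N=N_1+0.3N_2$. By (A1), $-J_w\le x_wN$ and $J_v\ge d_vN$. Also $1/x_w\ge1+0.082\,d_v$. Whenever $N\le2340$, (4) therefore gives

$$\frac1j\ge(1+0.082\,d_v)\Big(\frac1N+R_sd_v\Big)\ge\frac1N+rd_v,\qquad r=2.5\times10^{-4}. \tag{A2}$$

For $s\ge4$, the integrands of $N_1$ and $N_2$ decrease with $s$. Thus $N_1$ and $N_2$ decrease with $w$ and increase with $v$, and $\partial_vN_1\ge3d_vN_1/x$. On $[0,v_{k+1}]\times[w_k,w_{k+1}]$, $N$ is then largest at the corner $(v_{k+1},w_k)$. The largest of these corner values is about 2329, in the first cell, so (A2) applies.

The right side of (A2) increases with $w$. It remains to show that it decreases with $v$. For $s\ge4$ we have $(s-3)/(s(s^2-s-4))\le1/32$. Comparing integrands gives $N_2\le c^2x^3N_1/64$, and so $N\le2N_1$. Since $xd\le0.544$,

$$\partial_v\Big(\frac1N+rd_v\Big)\le\frac{d_v}{xN}\Big(-\frac32+4.356\,rN\,xd\Big)<0.$$

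On cell $k$, therefore, $j$ is at most the value of $N/(1+rd_vN)$ at $(v_{k+1},w_k)$. The entries $\bar j_k$ of Table 2 are these values, rounded up. ∎

## References

1. M. D. Pickett et al., Switching dynamics in titanium dioxide memristive devices, *J. Appl. Phys.* **106**, 074508 (2009).
2. H. Abdalla and M. D. Pickett, SPICE modeling of memristors, *Proc. IEEE ISCAS* (2011).
3. N. G. Koudafokê, F. Günther, H. A. Cerdeira and A. V. Monwanou, Current-gated nonlinear dynamics of a self-heating memristor: an electrothermal extension of the Pickett filamentary model, arXiv:2609.03057 (2026).
4. A. Ascoli, R. Tetzlaff, L. O. Chua, J. P. Strachan and R. S. Williams, History erase effect in a non-volatile memristor, *IEEE Trans. Circuits Syst. I* **63**, 389 (2016).
5. S. Menzel et al., On the origin of the fading memory effect in ReRAMs, *Proc. PATMOS* (2017).
6. Y. V. Pershin and V. A. Slipko, Dynamical attractors of memristors and their networks, *EPL* **125**, 20002 (2019).
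7. Y. V. Pershin and V. A. Slipko, Bifurcation analysis of a TaO memristor model, arXiv:1906.01377 (2019).
8. A. Ascoli et al., An analytical approach to engineer multistability in the oscillatory response of a pulse-driven ReRAM, *Sci. Rep.* **14**, 5626 (2024).
9. N. G. Koudafokê, H. A. Cerdeira, L. A. Hinvi and A. V. Monwanou, Electrothermal compact drift model of TiO₂ memristors: Verilog-A implementation and dimensionless regime mapping, arXiv:2609.26815 (2026).
10. W. Lohmiller and J.-J. E. Slotine, On contraction analysis for non-linear systems, *Automatica* **34**, 683 (1998).
11. G. Russo, M. di Bernardo and E. D. Sontag, Global entrainment of transcriptional systems to periodic inputs, *PLoS Comput. Biol.* **6**, e1000739 (2010).
12. F. Forni and R. Sepulchre, Differentially positive systems, *IEEE Trans. Autom. Control* **61**, 346 (2016).
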